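\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Feed}{Feed}
\DeclareMathOperator{\Guard}{Guard}
\newcommand{\wck}{\omega_1^{\mathrm{CK}}}

\title[Self-full linear orderings]{Self-full linear orderings and the self-embedding problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Computable linear ordering; self-embedding; Dushnik--Miller theorem;
self-fullness; index set}

\subjclass[2020]{03D45, 03C57, 06A05}

\begin{document}

\begin{abstract}
Call a computable linear ordering self-full if all of its computable
self-embeddings are onto, and universal if every computable linear ordering
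embeds computably into it. It is a long-standing problem to characterize the
computable linear orderings which have a computable copy with no nontrivial
computable self-embedding. An answer is known for the $\eta$-like orderings
and, more generally, for the orderings with densely ordered blocks. We show
that an arbitrary ordering has such a copy if and only if it has a self-full
copy, if and only if it has a non-universal computable copy. In particular,
every scattered computable ordering has such a copy. We then show that the
quantifier over copies cannot be eliminated: the index set of the orderings in
question is $\Sigma^1_1$-complete. Hence no arithmetical or hyperarithmetical
condition on order types characterizes them.
\end{abstract}

\maketitle

\section{Introduction}\label{sct:introduction}

This paper is about the effective content of the theorem of Dushnik and
Miller~\cite{DM}, which says that every countably infinite linear ordering has
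a \emph{nontrivial self-embedding}, i.e.\ a strictly increasing map into itself
other than the identity. Hay and Rosenstein (see \cite{Rosenstein}) built a
computable copy of $\omega$ with no nontrivial computable self-embedding, and
the degrees of self-embeddings were later studied in \cite{DL,DJM}. On the
other hand, every computable copy of the rationals has many computable
self-embeddings. The \emph{self-embedding problem} asks for a characterization
of the computable linear orderings which have a computable copy with no
nontrivial computable self-embedding. See \cite{Downey} for background, and
\cite{DKL,Moses} for statements of the problem.

A \emph{block} of a linear ordering is a maximal set of points any two of which
have only finitely many points between them. An infinite interval is
\emph{strongly $\eta$-like} if there is a finite bound on the sizes of its
blocks. If an ordering has such an interval, then all of its computable copies
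have nontrivial computable self-embeddings. Work on the problem has been guided
by the conjecture (see \cite{Kierstead,Downey,Moses}) that this is the only
obstruction. Downey, Kastermans and Lempp~\cite{DKL} confirmed this for the
\emph{$\eta$-like} orderings, i.e.\ the infinite orderings all of whose blocks
are finite, and Moses~\cite{Moses} extended their theorem to the orderings
whose blocks are densely ordered. These results do not reach the orderings with
adjacent blocks. In particular they leave aside the \emph{scattered} orderings,
i.e.\ those into which the rationals do not embed.

We approach the problem through two notions from the theory of computably
enumerable equivalence relations (ceers), as developed by Andrews and
Sorbi~\cite{joinmeet} and by Andrews, Schweber and Sorbi~\cite{ASS}. Borrowing
their terminology, we call a computable linear ordering \emph{self-full} if
each of its computable self-embeddings is onto, and \emph{universal} if every
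computable linear ordering has a computable embedding into it. We call it
\emph{strongly self-full} if the identity is its only computable
self-embedding. All three are properties of a presentation, not of an order
type.

A universal ordering is not self-full. In Theorem~\ref{thm:copy} we prove a
converse up to isomorphism: every non-universal computable linear ordering is
$\Delta^0_2$-isomorphic to a strongly self-full one. It follows
(Corollary~\ref{cor:characterization}) that
\[
\text{$L$ has a strongly self-full copy}
\;\Leftrightarrow\;
\text{$L$ has a non-universal computable copy}.
\]
So if every computable copy of $L$ has a nontrivial computable self-embedding,
then every computable copy of $L$ contains an effectively given copy of the
rationals. In particular, every scattered computable ordering has a strongly
self-full copy (Corollary~\ref{cor:scattered}).

This characterization still quantifies over copies, and one would like to
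replace it by a condition which can be read off the order type. We show that
this is impossible. By Theorem~\ref{thm:complete} and
Corollary~\ref{cor:complete}, the index set of the computable linear orderings
with a strongly self-full copy is $\Sigma^1_1$-complete. Thus the property has
no description simpler than its definition. This excludes every condition given
by a computable infinitary sentence, and hence any such amendment of the
conjectured condition, as well as that condition itself. The self-embedding
problem is thereby settled in the same sense in which the problems of
characterizing computable categoricity and decidable presentability were
settled in \cite{DKLLMT} and \cite{HT}; see \cite{GK} for this use of index
sets.

Our first construction resembles the construction in \cite[Section~3]{ASS} of self-full
ceers above a given non-universal ceer. There a strategy answers an apparent
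reduction by coding more and more of a universal ceer, and non-universality
guarantees that it stops. (This strategy also occurs in \cite{joinmeet}, and is
akin to the Sacks coding strategy.) In Section~\ref{sct:copies} we make an
apparent self-embedding code more and more of the rationals into the given
ordering. The new difficulty is that we must copy the ordering exactly, so
that every point used for coding has to be taken from somewhere else. As in
\cite{ASS}, we locate the place where the strategy succeeds by following the
iterates of a point through a finite partition. In Section~\ref{sct:diagonal}
we use a device, similar to one in \cite[Section~2]{ASS}, of \emph{binding} all future
elements to one part of a structure, so that a counting argument applies to the
finitely many elements left elsewhere. In Section~\ref{sct:complete} we
recognize intervals by finite blocks, in the tradition of the separators of
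Jockusch and Soare~\cite{JS}; compare also the counterexample of Ng and
Zubkov~\cite{NZ} to Kierstead's conjecture on automorphisms. The plan of
obtaining $\Sigma^1_1$-hardness by letting an opponent survive only along a
descending sequence in a possibly well-founded ordering is modelled on
Harrison-Trainor~\cite{HT}.

We write $\omega,\omega^*,\zeta,\eta$ for the order types of the natural
numbers, the negative integers, the integers and the rationals, and also for
their standard computable presentations. The product $X\cdot Y$ is obtained by
replacing each point of $Y$ with a copy of $X$. A subset of an ordering is
\emph{dense} if it has at least two elements and between any two of its
elements it has a third. We allow a computable ordering to be given as the
union of a computable increasing sequence of finite orderings; if it is
infinite, it is then uniformly computably isomorphic to a computable ordering
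with domain $\omega$. We fix a standard listing $(C_e)_{e\in\omega}$ of all
such orderings, with approximations $C_{e,s}$ having at most $s$ points.
Finally, $(\phi_e)_{e\in\omega}$ and $(W_e)_{e\in\omega}$ list the partial
computable functions and the c.e.\ sets.

\section{Non-universal orderings have self-full copies}\label{sct:copies}

We begin with the elementary properties of universality.

\begin{lemma}\label{lem:universal}
The following hold for computable linear orderings.
\begin{enumerate}[\rm(1)]
\item An ordering is universal if and only if it has a dense c.e.\ subset.
\item A universal ordering is not self-full.
\item If $P$ is non-universal and $(X_w)_{w\in P}$ is a uniformly computable
family of non-universal orderings, then $\sum_{w\in P}X_w$ is non-universal.
\end{enumerate}
\end{lemma}

\begin{proof}
The range of a computable embedding of $\eta$ is a dense c.e.\ set. Conversely,
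if $V$ is a dense c.e.\ set and $u<v$ are in $V$, then any computable ordering
can be embedded, one point at a time, into $V\cap(u,v)$. This proves (1), and
also (2), since such an embedding omits $u$.

For (3), suppose that $V$ is a dense c.e.\ subset of the sum. If $V$ has two
points in one summand, then its intersection with that summand is dense and
c.e. Otherwise $V$ projects injectively onto a dense c.e.\ subset of $P$.
\end{proof}

\begin{theorem}\label{thm:copy}
Every non-universal computable linear ordering $A$ is $\Delta^0_2$-isomorphic
to a strongly self-full computable linear ordering $B$.
\end{theorem}

\begin{proof}
We may assume that $A$ is infinite, with domain $\omega$. Let $A_s$ be the
restriction of $A$ to $\{0,\dots,s-1\}$. We build orderings $B_s$ of the same
sets, obtaining $B_{s+1}$ by inserting the number $s$ into one of the $s+1$
\emph{places} of $B_s$. Let $B=\bigcup_sB_s$, and let $g_s$ be the unique
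isomorphism from $B_s$ to $A_s$. We call $g_s(v)$ the \emph{image} of $v$, and
we omit the subscript when we mean the current stage.

The \emph{natural place} at stage $s+1$ is the place which corresponds under
$g_s$ to the position of $s$ relative to $A_s$. If $s$ is put there, then
$g_{s+1}$ extends $g_s$. In general we have:
\begin{itemize}
\item[$(*)$] If $s$ is put to the left of the natural place, then the image of
each point of $B_s$ between the two places moves one step to the right in
$A_{s+1}$. If $s$ is put to the right of the natural place, then these images
move one step to the left. All other points of $B_s$ keep their images.
\end{itemize}
Besides making $(g_s)_{s\in\omega}$ converge to an isomorphism, we meet the
requirements:
\begin{itemize}
\item[$R_e$:] If $\phi_e$ is a self-embedding of $B$, then it is the identity.
\end{itemize}

\subsubsection*{Informal description of the $R_e$-strategy}
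Write $f=\phi_e$. We would like to have points $u<u'$ such that $[u,u']$ is
larger than $[f(u),f(u')]$. To arrange this we \emph{feed} the first interval,
diverting new points into it. We then \emph{guard} the second interval,
diverting new points out of it. Since $g$ has to converge, we divert only
finitely many points and then give up. But if we are made to give up, then $A$
has produced as many points as we asked for, at a location which we selected.

We use these points to enumerate a dense set of \emph{marks} in $A$. Between any
two consecutive marks we keep the images of many values of $f$, so that we can
repeat the attempt there. By $(*)$, feeding pushes all these images towards the
next mark, and may push them past it. Guarding has the opposite effect, since
it lengthens the distance to the next mark. The constants below are chosen so
that the second effect outweighs the first. As $A$ is non-universal, the
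process must come to a halt.

\subsection*{The construction:}
At the beginning of stage $s+1$, let $r_e$ be the maximum of $e$ and the last
stage, if any, at which some $R_{e'}$ with $e'<e$ has acted. Note that
$r_e\le r_{e+1}$. If $r_e\le s$, then the points of $B_{r_e}$ divide the other
points of $B_s$, and the places of $B_s$, into $r_e+1$ convex parts. We call
these the \emph{zones} of $R_e$. The requirement runs one \emph{module} in each
of its zones. To \emph{initialize} it means to discard its modules and to start
fresh ones in its new zones.

The module in a zone $H$ follows a program made of three kinds of instructions.
An instruction can only be carried out at a stage at which the natural place
lies in $H$.
\begin{itemize}
\item \emph{Wait} for a condition. This can be carried out when the condition
holds. The new point is put in the natural place.
\item $\Feed(u)$, where $u\in H$. This needs no further condition. The new
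point is put immediately to the right of $u$.
\item $\Guard(v,v')$, where $v<v'$ are in $H$. This can be carried out when the
natural place lies between $v$ and $v'$. The new point is put immediately to
the right of $v'$.
\end{itemize}
We say that $f=\phi_e$ is \emph{ready} on a finite set if it has converged on
that set, its values there are already in $B$, and it is strictly increasing
there. The program is the following.

\subsubsection*{Start}
Wait for a point $a$ such that $a$, $f(a)$ and $f(f(a))$ are defined, lie in
$H$, and form a strictly monotone sequence. We describe the program when this
sequence is increasing; otherwise left and right are interchanged throughout,
including in the instructions. Let $b=f(a)$. Carry out $\Feed(a)$ $36$ times.
Wait until $f$ is ready on the set consisting of $a$, $b$ and these $36$
points. Then \emph{mark} the points $g(b)$ and $g(f(b))$ of $A$, and begin the
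first round.

\subsubsection*{A round}
A \emph{cell} is an open interval of $A$ between two consecutive marks of the
module. Let $m$ be the number of cells, and let $t=17m^2$. At the beginning of
the round we will have:
\begin{itemize}
\item[$(\dagger)$] Each cell $J$ has a \emph{row} $u_0<u_1<\dots<u_{2t+1}$ of
points of $B$ between $a$ and $b$, on which $f$ is ready. The points
$v_j=f(u_j)$ lie between $b$ and $f(b)$, and their images lie in $J$.
\end{itemize}
In the first round, the row consists of the $36$ points fed at the start. Let
$\rk$ denote the rank of a point in the current approximation to its ordering.
If $y$ is the right endpoint of $J$, let
\[
d(v_j)=\rk_A(y)-\rk_B(v_j).
\]
Thus $d(v_j)\ge1$ if and only if $g(v_j)<y$. The \emph{margin} of $J$ is
$d(v_1)$. These numbers vary with the stage.

\smallskip
\emph{Step 1.} If every cell has margin greater than $17mt$, go to Step~2.
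Otherwise choose a cell with margin at most $17mt$, and choose $j$ with
$1\le j\le t$ such that, for the row of this cell, $[v_j,v_{j+1}]$ has at most
$17m$ points. Carry out $\Feed(u_j)$ $17m$ times. Then carry out
$\Guard(v_j,v_{j+1})$ $(17m+1)t$ times. Repeat Step~1.

\smallskip
\emph{Step 2.} For each cell in turn, carry out $\Feed(u_0)$ $17t$ times, where
$u_0$ is the first point of its row.

\smallskip
\emph{Step 3.} Wait until, for each cell, $f$ is ready on the set consisting of
$u_0$, $u_1$ and the $17t$ points fed for that cell in Step~2. For each cell,
let $w_0<\dots<w_{16t+4}$ be among these $17t$ points, and mark
$g(f(w_{8t+2}))$. The two new cells receive the rows $w_0,\dots,w_{8t+1}$ and
$w_{8t+3},\dots,w_{16t+4}$. Begin the next round.

\subsubsection*{Stage $0$}
Let $B_0$ be empty.

\subsubsection*{Stage $s+1$}
Look for the least $e$ such that $r_e\le s$ and the module of $R_e$ whose zone
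contains the natural place can carry out its current instruction. If there is
none, put $s$ in the natural place. Otherwise this module, and with it $R_e$,
\emph{acts}. It carries out the instruction, and then runs its program up to
the next instruction, making all choices and marks according to $A_{s+1}$,
$B_{s+1}$ and $g_{s+1}$. All $R_{e'}$ with $e'>e$ are initialized.

\subsection*{The verification:}

\begin{lemma}\label{lem:interference}
Consider a module in a zone $H$, at a stage at which it is not discarded. The
new point is put in $H$ if and only if the natural place lies in $H$. If the
module does not act, and $v\in H$ was present at the end of its most recent
action, then the new point is put on the same side of $v$ as the natural place,
and $v$ keeps its image.
\end{lemma}

\begin{proof}
Let the module belong to $R_e$. A module which acts puts the new point in its
own zone, which also contains the natural place. At the given stage such a
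module belongs to some $R_{e'}$ with $e'\ge e$. As $r_{e'}\ge r_e$, its zone is
contained in a zone of $R_e$. This gives the first claim. For the second claim,
it suffices by $(*)$ to see that its zone does not contain $v$. If $e'=e$ then
its zone is different from $H$, and if $e'>e$ then $v\in B_{r_{e'}}$.
\end{proof}

\begin{lemma}\label{lem:round}
Suppose that $(\dagger)$ holds at the beginning of a round. As long as the
module is not discarded, the number $j$ required in Step~1 exists, and no cell
is chosen twice in Step~1. If the round is completed, then each cell has
received a new mark, and $(\dagger)$ holds for the next round.
\end{lemma}

\begin{proof}
We first record how a stage affects the points $v_j$ of all the rows.

If the module does not act, or carries out a Wait instruction, then these
points keep their images, by Lemma~\ref{lem:interference}. Hence no positive
$d(v_j)$ decreases.

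If it carries out a Feed instruction, then the new point is put to the left of
$b$, and so to the left of every $v_j$. Hence each $d(v_j)$ decreases by at
most $1$, and by $(*)$ no $g(v_j)$ moves to the left.

If it carries out $\Guard(v_j,v_{j+1})$ for a cell $J$, then only points of
$(v_j,v_{j+1}]$ change their images, and these images move to the left. So no
positive value of $d$ decreases. By $(\dagger)$, the points $v_0$ of the
various rows lie outside $(v_j,v_{j+1}]$, and so they keep their images.
Moreover, if $d(v_{j+1})\ge1$, then the new point of $A$ lies to the left of
the right endpoint of $J$, while the new point of $B$ lies to the right of
$v_1$. In this case the margin of $J$ increases by $1$.

At the beginning of the round $d(v_{t+1})\ge t+1$ for every row, because the
images of $v_{t+1},\dots,v_{2t+1}$ lie in the cell. Suppose inductively that
the cells chosen so far in Step~1 are distinct. Together they account for at
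most $m\cdot17m=t$ Feed instructions. So $d(v_{t+1})\ge1$ holds for every row
throughout their treatment. Consequently, each of them has margin greater than
$(17m+1)t$ once its Guard instructions are completed, and still has margin
greater than $17mt$ when the next choice is made. The next cell chosen is
therefore a new one. For its row we have
\[
\rk_B(v_{t+1})-\rk_B(v_1)<d(v_1)\le17mt.
\]
Hence $\rk_B(v_{j+1})-\rk_B(v_j)<17m$ for some $j$ with $1\le j\le t$, as
required.

Step~2 begins with all margins greater than $17mt$, and consists of $17mt$ Feed
instructions. So all margins remain positive until the end of the round. Since
no $g(v_0)$ ever moves to the left, at the end of the round $g$ maps the
interval $[v_0,v_1]$ of each row into the corresponding cell. The points
$f(w_0)<\dots<f(w_{16t+4})$ lie in this interval. Thus the new mark lies in the
cell, and the images of the values of $f$ on the two new rows lie in the two
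new cells. Each new row has $8t+2$ points, and $17(2m)^2=4t$. So $(\dagger)$
holds again.
\end{proof}

\begin{lemma}\label{lem:finite}
Every requirement acts finitely often, and $\lim_sg_s$ is an isomorphism from
$B$ to $A$.
\end{lemma}

\begin{proof}
By induction, consider the finitely many modules which $R_e$ runs after $r_e$
has reached its final value. By Lemma~\ref{lem:round}, a round consists of
finitely many instructions. So a module which acts infinitely often completes
infinitely many rounds. Its marks then form a dense c.e.\ subset of $A$,
contrary to Lemma~\ref{lem:universal}(1). Thus $R_e$ acts finitely often.

Let $r\ge e$ be the final value of $r_e$. The zone of any module which acts
after stage $r$ is disjoint from $B_r$. By $(*)$, $g_s$ extends the isomorphism
$g_r\colon B_r\to A_r$ for all $s\ge r$. Since $e$ is arbitrary, the limit
exists and is an isomorphism.
\end{proof}

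\begin{lemma}
Every requirement is met.
\end{lemma}

\begin{proof}
Suppose that $f=\phi_e$ is a self-embedding of $B$ and that $f(x)\ne x$. The
iterates of $x$ form a strictly monotone sequence, so almost all of them lie in
a single one of the final zones of $R_e$, say $H$. In particular $H$ is
infinite, and by Lemma~\ref{lem:interference} the natural place lies in $H$ at
infinitely many stages.

By Lemma~\ref{lem:finite}, the module in $H$ reaches an instruction which it
never carries out. This is not a Feed instruction. Nor is it a Wait
instruction, since the iterates of $x$ satisfy the first condition of the
program, and $f$ is eventually ready on any finite set. So it is an instruction
$\Guard(v_j,v_{j+1})$.

When $j$ was chosen, $[v_j,v_{j+1}]$ had at most $17m$ points. While the module
was feeding, every new point of $H$ was put to the left of $b$. From then on
the module is guarding $[v_j,v_{j+1}]$, so by Lemma~\ref{lem:interference} no
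new point is put into this interval. Thus $[f(u_j),f(u_{j+1})]$ has at most
$17m$ points in $B$, whereas $[u_j,u_{j+1}]$ has at least $17m+2$. This is a
contradiction.
\end{proof}

This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:characterization}
The following are equivalent for a computable linear ordering $L$.
\begin{enumerate}[\rm(1)]
\item $L$ has a computable copy with no nontrivial computable self-embedding.
\item $L$ has a self-full computable copy.
\item $L$ has a non-universal computable copy.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2). By Lemma~\ref{lem:universal}(2), (2) implies (3), and
by Theorem~\ref{thm:copy}, (3) implies (1).
\end{proof}

A scattered ordering has no dense subset at all. Hence:

\begin{corollary}\label{cor:scattered}
Every scattered computable linear ordering is $\Delta^0_2$-isomorphic to a
computable ordering with no nontrivial computable self-embedding.
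\end{corollary}

\section{Diagonalizing against a non-universal interval}\label{sct:diagonal}

In this section we build the orderings which serve as components in the
completeness proof. Each of them has to differ from a given non-universal
ordering, although only $\emptyset''$ knows which ordering this is, and there
may be none. We use the following standard way of guessing.

\begin{lemma}\label{lem:calls}
Let $\psi$ be a partial $\emptyset''$-computable function. Uniformly in $n$,
there is a computable procedure which \emph{calls} exactly one number at each
stage $s+1$, and calls every number at least once, such that:
\begin{enumerate}[\rm(1)]
\item if $\psi(n)$ is undefined, then every number is called finitely often;
\item if $\psi(n)$ is defined, then exactly one number is called infinitely
often, and it has the form $\langle\psi(n),w\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
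The graph of $\psi$ is $\Sigma^0_3$, so there are uniformly c.e.\ sets
$V_{n,j,y}$ such that $\psi(n)=j$ if and only if $V_{n,j,y}$ is infinite for
some $y$. Schedule a call of $\langle j,\langle y,z\rangle\rangle$ whenever
$V_{n,j,y}$ receives an element at a moment when
$\sum_{y'<y}|V_{n,j,y'}|$ is equal to $z$. Schedule also one call of every
number, and make the scheduled calls one at a time.
\end{proof}

\begin{theorem}\label{thm:diagonal}
Let $\psi$ be a partial $\emptyset''$-computable function such that
$C_{\psi(n)}$ is infinite whenever $\psi(n)$ is defined. There is a uniformly
computable sequence $(A_n)_{n\in\omega}$ of infinite linear orderings, each
having both endpoints and no finite block of odd size, with the following
properties. If $\psi(n)$ is undefined, then $A_n\cong\omega+\omega^*$. If
$\psi(n)$ is defined, then one of the following holds, and $\emptyset''$ can
determine which, uniformly in $n$:
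\begin{enumerate}[\rm(a)]
\item $A_n$ is scattered, and $C_{\psi(n)}$ is not isomorphic to any interval
$[u,v]$ of $A_n$ which is a union of blocks of $A_n$;
\item $A_n\cong\omega+\zeta\cdot\eta+\omega^*$, and $C_{\psi(n)}$ is universal.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n$, together with the calls given by Lemma~\ref{lem:calls}. We build a
computable ordering $K=\bigcup_sK_s$ with least point $0$ and greatest point
$1$, and we let $A_n=2\cdot K$. So every finite block of $A_n$ has even size.
New points of $K$ are always the least unused numbers, and \emph{oldest} means
least as a number. A \emph{gap} is a pair of points which are currently
adjacent in $K$. For each $i=\langle j,w\rangle$ there is a strategy which
works against $C_j$ at the stages at which $i$ is called.

\subsubsection*{Informal description of a strategy}
The strategy tries to enumerate a dense set of marks in $C_j$. It can be
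stopped only by an interval $I$ between two marks which stays finite. We make
sure that $I$ is long compared with the number $N$ of gaps which we have
promised not to fill. While waiting for $I$ to grow, we leave no room for it in
$A_n$. To prevent $I$ from being matched near an endpoint, we keep inserting
points at the corresponding distance from that endpoint. To prevent $I$ from
being matched in the middle, we bind all other new points to a gap lying
between $N+2$ old points. We hold this binding until counting shows that one of
these old points can be given finitely many predecessors, or finitely many
successors. In the limit at most $N+1$ points of $K$ remain in the middle.

\subsection*{The construction:}
Strategy $i$ may have a \emph{binding}, which is an interval $[a,b]$ of $K$;
finitely many \emph{links}, which are gaps; finitely many \emph{marks} in
$C_j$; and a finite set $U\subseteq K$. To \emph{initialize} the strategy means
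to cancel all of these.

The \emph{window} of $i$ is the binding of the greatest $i'<i$ which has a
binding, or $[0,1]$ if there is no such $i'$. A gap is \emph{closed} for $i$ if
it is not contained in the window of $i$, or if it is a link of $i$. Otherwise
it is \emph{open} for $i$. A \emph{cell} is a closed interval of $C_j$ between
two consecutive marks.

\subsubsection*{Stage $0$}
Let $K_0$ consist of the points $0<1$, and initialize all strategies.

\subsubsection*{Stage $s+1$}
Let $i=\langle j,w\rangle$ be called. Initialize all $i'>i$. Below, open and
closed refer to $i$, points of cells are counted in $C_{j,s}$, and $N$ is the
number of closed gaps.

\smallskip
\emph{Case 1: $i$ has no marks.} If $C_{j,s}$ has at least $2N+3$ points, mark
its least point and its greatest point. In any case, select an open gap.

\smallskip
\emph{Case 2: $i$ has marks, and every cell has at least $4N+9$ points.} Add a
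mark in each cell so that both new cells have at least $2N+5$ points. Put a new
point in every open gap. Next, let $z$ be the oldest point which belongs to an
open gap. Put a further new point $z'$ in such a gap, and make $\{z,z'\}$ a
link. Select an open gap.

\smallskip
\emph{Case 3: Otherwise.} Let $I$ be the leftmost cell with fewer than $4N+9$
points. Let $l$ and $r$ be the numbers of points of $C_{j,s}$ to the left and
to the right of $I$, and let
\[
p=\lfloor l/2\rfloor+1,\qquad q=\lfloor r/2\rfloor+1.
\]
The first $p$ points and the last $q$ points of $K_s$ are called \emph{outer},
and the others \emph{inner}. Redefine $U$ to be the set of the $N+2$ oldest
inner points. If this changes $U$, or $U$ was undefined, put a new point in the
first open gap to the right of the $p$th point, and a new point in the last
open gap to the left of the $q$th point from the right. In any case, select an
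open gap between the leftmost and the rightmost points of $U$.

\smallskip
In all three cases, end the stage by putting two new points $a<b$ in the
selected gap and making $[a,b]$ the binding of $i$, in place of any earlier
binding.

\subsection*{The verification:}

\begin{lemma}\label{lem:possible}
The construction can be carried out. While $i$ has a binding, strategies $i'>i$
put new points only inside it. Between initializations of $i$, no point is put
in a gap which is closed for $i$, and every cell of $i$ has at least $2N+3$
points. In Case~3, all new points are put after the first $p$ points and before
the last $q$ points.
\end{lemma}

\begin{proof}
A strategy puts points only in its window, and its window changes only when it
is initialized. So the bindings which exist at any one time are nested, which
gives the second sentence. The binding of $i$ lies in its window and contains
none of its links. Hence, between initializations of $i$, closed gaps stay
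empty, and $N$ changes only in Case~2, where it increases by $1$. The bound on
the cells now follows from Cases~1 and~2. An open gap always exists: there is
one in the window before any link is made, and a link closes only one half of a
gap which has just been split.

In Case~3 we have $|K_s|\ge2s+2\ge l+|I|+r+2$. So there are at least
$|I|\ge2N+3$ inner points, and $U$ is defined. One of the $N+1$ gaps following
the $p$th point is open, and the right-hand points of these gaps are inner. The
other end is symmetric. Finally, there are at least $N+1$ gaps between the
extreme points of $U$, so one of them is open.
\end{proof}

\begin{lemma}
If $\psi(n)$ is undefined, then $A_n\cong\omega+\omega^*$.
\end{lemma}

\begin{proof}
Given $s$, let $i$ be the least number called after stage $s$, and let $[a,b]$
be the binding made at the last call of $i$. This binding is permanent, and all
later points are put inside it. So $a$ has finitely many predecessors, $b$ has
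finitely many successors, and every point of $K_s$ lies to the left of $a$ or
to the right of $b$. As $s$ is arbitrary and $a,b\notin K_s$, we get
$K\cong\omega+\omega^*$. The same then holds for $2\cdot K$.
\end{proof}

From now on suppose that $\psi(n)=j$, and let $i=\langle j,w\rangle$ be the
number which is called infinitely often. We consider only stages after the last
initialization of $i$. Since $C_j$ is infinite, $i$ eventually has marks. The
oracle $\emptyset''$ can find $i$ and decide whether it takes Case~2 infinitely
often. So the next two lemmas suffice.

\begin{lemma}
If $i$ takes Case~2 infinitely often, then {\rm(b)} holds.
\end{lemma}

\begin{proof}
The marks of $i$ form a dense c.e.\ subset of $C_j$, so $C_j$ is universal.

Call a maximal set of points of $K$ connected by closed gaps a \emph{chain}.
Each link attaches a new point, so distinct chains never merge. By the choice
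of $z$ in Case~2, every point eventually belongs to no open gap. Also $0$ and
$1$ lie in different chains, since there is always an open gap. Thus in the
limit the chain of $0$ has type $\omega$, the chain of $1$ has type $\omega^*$,
and every other chain has type $\zeta$. Between two distinct chains there is
always an open gap, and a new chain is started there the next time that Case~2
is taken. Hence $K$, and with it $2\cdot K$, has type
$\omega+\zeta\cdot\eta+\omega^*$.
\end{proof}

\begin{lemma}
If $i$ takes Case~2 finitely often, then {\rm(a)} holds.
\end{lemma}

\begin{proof}
From some stage on, $i$ always takes Case~3, with the same $N$ and the same
cell $I$, and $I$ receives no more points. So $I$ is a finite interval of $C_j$
with $|I|\ge2N+3$. We consider only these stages. The numbers $p$ and $q$ do
not decrease, and $p+q$ tends to infinity because $C_j$ is infinite. By
Lemma~\ref{lem:possible}, a point which is once among the first $p$ points
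never receives a new predecessor, and similarly on the right. In particular,
outer points remain outer.

The set $U$ changes infinitely often. Otherwise, almost all new points are put
between the extreme points of $U$. Then the leftmost point of $U$ has finitely
many predecessors and the rightmost has finitely many successors. One of them
therefore becomes outer, which changes $U$.

It follows that at most $N+1$ points remain inner forever, for otherwise the
$N+2$ oldest such points would eventually be the permanent value of $U$. Thus
\[
K\cong\alpha+F+\beta^*,
\]
where $\alpha=\lim p\le\omega$, $\beta=\lim q\le\omega$ and $|F|\le N+1$. In
particular, $A_n$ is scattered.

Suppose that $\alpha=\beta=\omega$. Then each of the at least $2N+3$ points of
$I$ has infinitely many points of $C_j$ on either side. At most $2N+2$ points
of $A_n$ have infinitely many points on either side, so $C_j$ does not even
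embed into $A_n$.

Otherwise we may suppose, by symmetry, that $\alpha$ is finite and
$\beta=\omega$. Consider a call of $i$ at which $l$ and $p$ have their final
values, and let $z$ be the left-hand point of the first open gap to the right
of the $p$th point. Then $z$ is the $k$th point of $K$ for some $k\le p+N$. It
never receives a new predecessor, since the gaps between the $p$th point and
$z$ are closed. Whenever $U$ changes, a new point is put immediately to the
right of $z$. So $z$ has no immediate successor, and $A_n\cong2k+\omega^*$. The
only infinite interval $[u,v]$ of this ordering which is a union of blocks is
$A_n$ itself. Its finite initial segments have at most
\[
2k\le l+2N+2<l+|I|
\]
points, whereas $C_j$ has an initial segment with exactly $l+|I|$ points. Hence
$C_j\not\cong A_n$.
\end{proof}

This proves the theorem.
\end{proof}

The ordering $A_n$ may itself be universal in case (b), and we will need to
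replace it by a copy which is not. The next lemma is known (see
\cite{LR,Moses}); we include a short proof.

\begin{lemma}\label{lem:zeta-eta}
The order type $\omega+\zeta\cdot\eta+\omega^*$ has a non-universal computable
copy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:universal}(3) it suffices to treat $\zeta\cdot\eta$. We build
finite orderings partitioned into convex sets called \emph{chains}, starting
from one point and never inserting a point inside a chain. At each stage, we
extend every chain by a point at both ends, and we add new one-point chains
between adjacent chains and at both extremes. Then we look for the least $e$
which has not yet acted and for which we see points $u<v$ in $W_e$ such that no
chain meeting $[u,v]$ contains a number $\le e$. If there is one, it acts by
merging all chains which meet $[u,v]$.

The chain of any given number takes part in finitely many mergers. So in the
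limit the chains have type $\zeta$ and are ordered in type $\eta$. If $W_e$
were dense, its elements would lie in pairwise distinct chains. Only finitely
many chains contain a number $\le e$, so $e$ would act, and would put two
elements of $W_e$ in one chain.
\end{proof}

\section{Having a self-full copy is
\texorpdfstring{$\Sigma^1_1$}{Sigma-1-1}-complete}\label{sct:complete}

We now arrange the orderings of Section~\ref{sct:diagonal} along an ordering
which may or may not be well-founded. We need the following results of
Harrison~\cite{Harrison}; see also \cite{GK}.

\begin{fact}\label{fct:harrison}
There is a computable linear ordering $\mathcal H$ of type $\wck\cdot(1+\eta)$
with no infinite hyperarithmetical descending sequence. For every $\Sigma^1_1$
set $S\subseteq\omega$ there is a uniformly computable sequence
$(\mathcal H_n)_{n\in\omega}$ of linear orderings such that
$\mathcal H_n\cong\mathcal H$ if $n\in S$, and $\mathcal H_n$ is a
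well-ordering if $n\notin S$.
\end{fact}

Note that $\mathcal H$ is non-universal, since $\omega^*$ does not embed
computably into it. We also need a way of letting $\emptyset''$ decide whether
a summand is present.

\begin{lemma}\label{lem:switch}
Let $\psi$ be a partial $\emptyset''$-computable function. There is a uniformly
computable sequence $(Y_n)_{n\in\omega}$ of linear orderings such that
$Y_n\cong\zeta$ if $\psi(n)$ is undefined, and $Y_n\cong\zeta+C_{\psi(n)}+\zeta$
otherwise. Moreover, $Y_n$ is non-universal unless $\psi(n)$ is defined and
$C_{\psi(n)}$ is universal.
\end{lemma}

\begin{proof}
Use the calls of Lemma~\ref{lem:calls}. For $i=\langle j,w\rangle$, let $Z_i$
be obtained by enumerating one more point of $\omega+C_j+\omega^*$ each time
that $i$ is called. Let $Y_n=\omega^*+\sum_{i\in\omega}Z_i$. Every $Z_i$ is
finite and nonempty, except that if $\psi(n)$ is defined then exactly one of
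them is $\omega+C_{\psi(n)}+\omega^*$. This gives the order types, and the last
claim follows from Lemma~\ref{lem:universal}(3).
\end{proof}

\begin{theorem}\label{thm:complete}
There is a strongly self-full computable linear ordering $M$ with the following
property. For every $\Sigma^1_1$ set $S$ there is a uniformly computable
sequence $(L_n)_{n\in\omega}$ of infinite linear orderings such that
$L_n\cong M$ if $n\in S$, and every computable copy of $L_n$ is universal if
$n\notin S$.
\end{theorem}

\begin{proof}
Let $(\mathcal H_n)_{n\in\omega}$ be as in Fact~\ref{fct:harrison}, and let
\[
P_n=\mathcal H_n+\{x\}+\mathcal H_n.
\]
We call the elements of $P_n$ \emph{positions}. We will make sure that the
following requirements are met whenever $P_n$ is well-ordered:
\begin{itemize}
\item[$U_e$:] If $C_e\cong L_n$, then $C_e$ is universal.
\end{itemize}

\subsubsection*{Informal description of the $U_e$-strategy}
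The part of $L_n$ devoted to $U_e$ is a sum over the positions. At the position
$x$ we place infinitely many orderings from Theorem~\ref{thm:diagonal}, each
enclosed by two finite blocks of a characteristic size. When $C_e$ shows an
interval enclosed by blocks of the $k$th size, we use the $k$th ordering to
diagonalize against it. If $C_e$ is a non-universal copy of $L_n$, this forces
the interval to reach a position above $x$. Then $C_e$ must show an interval
for $k+1$ at a lower position, and we repeat. This cannot go on forever if
$P_n$ is well-ordered.

Each time we pass from $k$ to $k+1$, we make all positions look alike as far as
$k$ is concerned. If $n\in S$, this will allow a non-universal copy to follow
us, by moving its version of $x$ down a computable descending sequence.

\subsection*{The construction:}
For $e\ge0$ and $k\ge1$ let $\nu(e,k)=2\langle e,k\rangle+1$. A
\emph{$k$-target} in $C_e$ is a tuple $(T,u,v,T')$ such that:
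\begin{itemize}
\item $T$ and $T'$ are blocks of $C_e$ of size $\nu(e,k)$, and $T<u<v<T'$ in
$C_e$;
\item $u$ has no immediate predecessor, $v$ has no immediate successor, and
$[u,v]$ is infinite.
\end{itemize}
This is a $\Pi^0_2$ property of $e$, $k$ and a code for the tuple. Using
$\emptyset''$, we search for a $1$-target $(T_1,u_1,v_1,T'_1)$ in $C_e$. Having
found the $k$-target $(T_k,u_k,v_k,T'_k)$, we search for a $(k+1)$-target with
$T'_{k+1}<T'_k$. Let $m(e)\le\omega$ be the number of searches which succeed.
The relations $k\le m(e)$ and $k<m(e)$ are c.e.\ in $\emptyset''$.

Apply Theorem~\ref{thm:diagonal} to the partial $\emptyset''$-computable
function which is defined at $\langle e,k\rangle$ exactly when
$1\le k\le m(e)$, and then gives an index for the interval $[u_k,v_k]$ of
$C_e$. We obtain uniformly computable orderings $A_{e,k}$, with
$A_{e,k}\cong\omega+\omega^*$ for $k>m(e)$.

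For an ordering $X$ let
\[
[X]_{e,k}=\zeta\cdot\omega+\nu(e,k)+\zeta+X+\zeta+\nu(e,k)+\zeta\cdot\omega^*.
\]
The two displayed finite summands are blocks, which we call \emph{tags}. Adding
$\zeta$ at either end of $[X]_{e,k}$ does not change its order type. Let
\[
D_{e,k}=[\omega+\omega^*]_{e,k},\qquad E_{e,k}=[A_{e,k}]_{e,k}.
\]
By Lemma~\ref{lem:switch}, for $w\in P_n$ there are orderings $X_{e,w,k}$ and
$Y_{e,w,k}$, computable uniformly in $n,e,w,k$, such that:
\begin{itemize}
\item $X_{e,w,k}\cong D_{e,k}$ if $k<m(e)$ or $w>x$; otherwise
$X_{e,w,k}\cong\zeta$;
\item $Y_{e,w,k}\cong E_{e,k}$ if $k<m(e)$, or $w=x$, or both $k\le m(e)$ and
$w>x$; otherwise $Y_{e,w,k}\cong\zeta$.
\end{itemize}
We call $X_{e,w,k}+Y_{e,w,k}$ the \emph{slot} $(e,w,k)$, and we define
\[
L_n=\sum_{e\in\omega}\ \sum_{w\in P_n}\ \sum_{k\ge1}\,(X_{e,w,k}+Y_{e,w,k}).
\]

\subsection*{The verification:}
Since $E_{e,k}\cong D_{e,k}$ for $k>m(e)$, the order type of the slot $(e,w,k)$
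is given by the following table, in which we omit the subscripts $e,k$.
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & w<x & w=x & w>x\\ \hline
k<m(e) & D+E & D+E & D+E\\
k=m(e) & \zeta+\zeta & E & D+E\\
k>m(e) & \zeta+\zeta & D & D
\end{array}
\end{equation}
No $X_{e,w,k}$ or $Y_{e,w,k}$ has an endpoint, so the blocks of $L_n$ are the
blocks of these summands. As the orderings $A_{e,k}$ have no finite blocks of
odd size, the blocks of $L_n$ of size $\nu(e,k)$ are exactly the tags in the
slots $(e,w,k)$ with $w\in P_n$.

\begin{lemma}
If $n\notin S$, then every computable copy of $L_n$ is universal.
\end{lemma}

\begin{proof}
Let $h\colon C_e\to L_n$ be an isomorphism, and write $m=m(e)$. For each target
found by the searches, $h(T'_k)$ lies in a slot $(e,w_k,k)$. Within a position,
the slot with index $k+1$ lies to the right of the slot with index $k$. So
$T'_{k+1}<T'_k$ implies $w_{k+1}<w_k$. Since $P_n$ is well-ordered, $m$ is
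finite.

For every $k$ we have $Y_{e,x,k}\cong E_{e,k}$. Its two tags, together with the
endpoints of its copy of $A_{e,k}$, are carried by $h^{-1}$ to a $k$-target.
Taking $k=1$, we see that $m\ge1$. Taking $k=m+1$, we see that $w_m\le x$, for
otherwise the search for an $(m+1)$-target would succeed.

By the middle row of \eqref{eq:table}, the only blocks of size $\nu(e,m)$ at
positions $\le x$ are the two tags of $Y_{e,x,m}$. These must therefore be
$h(T_m)$ and $h(T'_m)$. The part of $L_n$ between them is a copy of
$\zeta+A_{e,m}+\zeta$. Since $u_m$ has no immediate predecessor and $v_m$ has
no immediate successor, $h$ maps $[u_m,v_m]$ onto an interval of this copy of
$A_{e,m}$ which is a union of blocks. So alternative (a) of
Theorem~\ref{thm:diagonal} fails for $A_{e,m}$, and alternative (b) holds. Thus
$[u_m,v_m]$ is universal, and so is $C_e$.
\end{proof}

\begin{lemma}
There is a non-universal computable ordering $M'$, not depending on $S$ or $n$,
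such that $L_n\cong M'$ whenever $n\in S$.
\end{lemma}

\begin{proof}
Consider the computable ordering
\[
Q=\mathcal H+\bigl(\dots+\{x_2\}+\mathcal H+\{x_1\}+\mathcal H+\{x_0\}
+\mathcal H\bigr).
\]
It is non-universal by Lemma~\ref{lem:universal}(3). We have
$1+\mathcal H\cong\mathcal H$. Moreover, $(1+\eta)\cdot(j+1)$ and
$(1+\eta)\cdot(1+\omega^*)$ both have type $1+\eta$. So the parts of $Q$ above
and below any $x_j$ are both isomorphic to $\mathcal H$. Hence, if $n\in S$,
then for each $j$ there is an isomorphism from $P_n$ to $Q$ which sends $x$ to
$x_j$.

For $k\le m(e)$, let $A'_{e,k}$ be $A_{e,k}$ itself if alternative (a) of
Theorem~\ref{thm:diagonal} holds, and let it be the ordering of
Lemma~\ref{lem:zeta-eta} if alternative (b) holds. In either case $A'_{e,k}$ is
a non-universal copy of $A_{e,k}$, and $\emptyset''$ can find an index for it.
So $[A'_{e,k}]_{e,k}$ is a non-universal copy of $E_{e,k}$, while $D_{e,k}$ is
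scattered. By Lemma~\ref{lem:switch}, for $w\in Q$ there are uniformly
computable non-universal orderings $X'_{e,w,k}$ and $Y'_{e,w,k}$ such that:
\begin{itemize}
\item $X'_{e,w,k}\cong D_{e,k}$ if $k<m(e)$, or both $k\le m(e)$ and $w>x_k$,
or $w\ge x_j$ for some $j<k$ with $j\le m(e)$; otherwise
$X'_{e,w,k}\cong\zeta$;
\item $Y'_{e,w,k}\cong E_{e,k}$ if $k<m(e)$, or both $k\le m(e)$ and
$w\ge x_k$; otherwise $Y'_{e,w,k}\cong\zeta$.
\end{itemize}
Indeed, both conditions are c.e.\ in $\emptyset''$, and the second implies that
$A'_{e,k}$ is defined. Let
\[
M'=\sum_{e\in\omega}\ \sum_{w\in Q}\ \sum_{k\ge1}\,(X'_{e,w,k}+Y'_{e,w,k}).
\]
By repeated use of Lemma~\ref{lem:universal}(3), $M'$ is non-universal.

Now let $n\in S$. We show that the $e$th summands of $L_n$ and $M'$ are
isomorphic. Write $m=m(e)$. If $m=\omega$, then in both orderings every slot
$(e,w,k)$ has type $D_{e,k}+E_{e,k}$, and any isomorphism from $P_n$ to $Q$
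will do.

Suppose that $m$ is finite, and recall that $x_0>x_1>\cdots$. If $k<m$, then
every slot $(e,w,k)$ of $M'$ has type $D+E$. If $k=m$, then $X'_{e,w,k}\cong D$
exactly when $w>x_m$, and $Y'_{e,w,k}\cong E$ exactly when $w\ge x_m$. If
$k>m$, then $X'_{e,w,k}\cong D$ exactly when $w\ge x_m$, and
$Y'_{e,w,k}\cong\zeta$. Thus the slots of $M'$ are described by
\eqref{eq:table} with $x_m$ in place of $x$. An isomorphism from $P_n$ to $Q$
which sends $x$ to $x_m$ therefore matches slots of the same order type.
\end{proof}

Finally, Theorem~\ref{thm:copy} provides a strongly self-full copy $M$ of $M'$.
This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:complete}
The set of indices $e$ such that $C_e$ has a computable copy with no nontrivial
computable self-embedding is $\Sigma^1_1$-complete.
\end{corollary}

\begin{proof}
The set is $\Sigma^1_1$, since being strongly self-full is an arithmetical
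property of an index, and isomorphism is $\Sigma^1_1$. By
Theorem~\ref{thm:complete} and Lemma~\ref{lem:universal}(2), every $\Sigma^1_1$
set is many-one reducible to it.
\end{proof}

We close with two observations about the orderings which have a self-full copy.
The first says that the single ordering $M$ defeats every attempt at a
structural description of this class. The second says that the class is
nevertheless closed under the basic operations, in contrast with the self-full
ceers, which are not closed under uniform join~\cite{ASS}.

\begin{observation}
Every computable infinitary sentence which is true in the ordering $M$ of
Theorem~\ref{thm:complete} is also true in some computable linear ordering all
of whose computable copies have nontrivial computable self-embeddings.
\end{observation}

\begin{proof}
Let $S$ be $\Sigma^1_1$-complete, and let $(L_n)_{n\in\omega}$ be as in the
theorem. The set of $n$ such that the sentence holds in $L_n$ is
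hyperarithmetical and contains $S$. So it contains some $n\notin S$.
\end{proof}

\begin{observation}
If $X$ and $Y$ have self-full computable copies, then $X+Y$ and $X\cdot Y$ have
strongly self-full computable copies.
\end{observation}

\begin{proof}
By Lemma~\ref{lem:universal}, the sum and the product of two self-full
orderings are non-universal. Apply Theorem~\ref{thm:copy}.
\end{proof}

\end{document}
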